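\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newcounter{theo}
\newtheorem{thr}{Theorem}
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prp}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmrk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}_{\sigma}}
\newcommand{\E}{\mathbb{E}_{\sigma}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\A}{\mathsf{P}}
\newcommand{\Diff}{\mathrm{Diff}^1(\T)}
\newcommand{\SL}{\mathrm{PSL}(2,\R)}
\newcommand{\M}{\mathscr{M}_{\sigma^2}}
\newcommand{\MM}{\widetilde{\mathscr{M}}_{\sigma^2}}
\renewcommand*{\d}{\mathop{}\!\mathrm{d}}

\title{A Short Proof of the Large Deviations Principle\\
for the Schwarzian Field Theory}
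\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Losev's theorem that the Schwarzian measures on
$\Diff/\SL$ satisfy a large deviations principle at low temperature, with the
Schwarzian action as good rate function. After a three-point gauge fixing, the
Cauchy--Schwarz inequality bounds the potential term of the action by $9/10$ of
the kinetic term, up to a constant. This bound survives small uniform
perturbations, so it can be transferred to the Brownian bridge by linear
interpolation. The theorem then follows from Schilder's theorem. No exact
formula for the theory is used.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The Schwarzian Field Theory describes the low energy behaviour of the
Sachdev--Ye--Kitaev model and the boundary dynamics of Jackiw--Teitelboim
gravity; see \citep{MS,SW}. Its field is a diffeomorphism $\phi$ of the circle,
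taken modulo M\"obius transformations, with formal weight
$\exp\{-\I(\phi)/\sigma^2\}$, where
\begin{equation}\label{eq:action}
\I(\phi)=\frac12\int_{\T}\big((\log\phi')'\big)^2\d\tau
-2\pi^2\int_{\T}\phi'^{\,2}\d\tau .
\end{equation}
Building on a proposal of \citet{BS}, \citet*{BLW} realised this weight as a
finite measure $\M$. \citet{LosevLDP} proved that $\I$ governs the large
deviations of $\M$ as $\sigma\to0$. For the opposite regime $\sigma\to\infty$,
see \citep{LosevHigh}.

Under the reference measure, $\log\phi'$ is a Brownian bridge up to an additive
constant. Schilder's theorem and Varadhan's method therefore give the lower
bound, and the upper bound for compact sets, as shown in
\citep[Section~5]{LosevLDP}. The difficulty is to pass to closed sets. The
second term in \eqref{eq:action} is unbounded and has the unfavourable sign,
and along the noncompact M\"obius orbits it exactly cancels the growth of the
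first term.

In \citep{LosevLDP}, which contains the only earlier proof we know of, this is
overcome by proving exponential tightness. That argument starts from the exact
moments of cross-ratios computed in \citep{LosevCorr}, turns them into
exponential moment bounds, runs a chaining argument for cross-ratios, and
finally converts the outcome into a H\"older estimate for $\log\phi'$.

We replace these steps by two short estimates. Choose a representative $\phi$
for which each third of the circle has image of length at most $2/5$.
\begin{enumerate}
\item The second integral term in \eqref{eq:action} is at most a constant plus
$9/10$ of the first. This remains true when the first term is evaluated at any
function uniformly close to $\log\phi'$ (Lemma~\ref{lmm:coercive}).
\item A Brownian bridge has infinite energy, but it is uniformly close to its
linear interpolation, whose energy is a $\chi^2$ variable. Hence large values
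of the second term are negligible (Proposition~\ref{prp:tail}).
\end{enumerate}
The second estimate is the tail condition in the lemma of \citet{Varadhan}, so
we need no separate proof of exponential tightness.

The ingredients have precedents. The three-point normalisation, and the
reduction to Schilder's theorem by localising in the M\"obius group, appear in
\citep{LosevLDP}. The first estimate is modelled on the improved
Moser--Trudinger inequality of \citet{Aubin} for balanced functions, which
\citet{Onofri} combined with a M\"obius normalisation. Working with
$\sqrt{\phi'}$ is customary in the study of Schwartz's inequality for the
Schwarzian derivative; see \citep{Tabachnikov}. Linear interpolation is the
classical tool for proving Schilder's theorem. Deducing Gaussian tails from a
deterministic Cameron--Martin bound is the idea behind the generalised Fernique
theorem of \citet{FO}.

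\subsection{Main results}

We equip $\Diff$ with the $C^1$ topology and
\[
X=\Diff/\SL
\]
with the quotient topology, where $\SL$ acts by post-composition. The class of
$\phi$ is written $[\phi]$. The definition of $\M$ is recalled in
Section~\ref{sect:measure}.

\begin{defn}
The \emph{action} $\I(\phi)$ of $\phi\in\Diff$ is given by \eqref{eq:action}
when $\log\phi'\in H^1(\T)$, and equals $+\infty$ otherwise.
\end{defn}

The following well-known fact lets us regard $\I$ as a function on $X$.

\begin{prp}\label{prp:invariance}
We have $\I(\psi\circ\phi)=\I(\phi)$ for all $\psi\in\SL$ and $\phi\in\Diff$.
\end{prp}

Our goal is a new proof of \citep[Theorem~1]{LosevLDP}, which reads as follows.

\begin{thr}[Losev]\label{thr:LDP}
The set $\{x\in X:\I(x)\le a\}$ is compact for every $a\in\R$. Moreover, for
every open $U\subset X$ and every closed $V\subset X$,
\begin{align}
\liminf_{\sigma\to0}\sigma^2\log\M(U)&\ge-\inf_U\I,\label{eq:lower}\\
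\limsup_{\sigma\to0}\sigma^2\log\M(V)&\le-\inf_V\I.\label{eq:upper}
\end{align}
\end{thr}

\begin{rmrk}
Taking $U=V=X$ gives $\sigma^2\log\M(X)\to-\min\I$. Thus the normalised
measures satisfy the large deviations principle with good rate function
$\I-\min\I$. The further results of \citep{LosevLDP}, on minimisers and on
H\"older classes, are neither used nor reproved here.
\end{rmrk}

\subsection{Organisation of the paper}

Section~\ref{sect:measure} expresses $\M$ as a Brownian bridge expectation with
a gauge-fixing cutoff. Section~\ref{sect:action} contains the deterministic
facts about the action, and Section~\ref{sect:exp} the tail estimate.
Theorem~\ref{thr:LDP} is deduced in Section~\ref{sect:proof}.

\subsection{Preliminaries and notations}\label{sect:notation}

\begin{enumerate}
\item The circle is $\T=\R/\mathbb{Z}$, and $\Diff$ is the group of its
orientation preserving $C^1$ diffeomorphisms. The subgroup $\SL$ consists of
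those $\psi$ for which $e^{2\pi i\psi(\tau)}$ is a fractional linear function
of $e^{2\pi i\tau}$. We fix a Haar measure $\nu$ on $\SL$; it is both left and
right invariant.

\item The map $\psi\mapsto\big(\psi(0),\psi(\frac13),\psi(\frac23)\big)$ is a
homeomorphism from $\SL$ onto the space of positively oriented triples of
distinct points of $\T$. Hence each class $[\phi]$ has exactly one
representative fixing $0,\frac13,\frac23$, and it depends continuously on
$\phi$. We call this representative \emph{normalised}. In particular, $X$ is
homeomorphic to a subspace of $\Diff$, and so is metrisable.

\item Let $\Omega=\{\xi\in C[0,1]:\xi(0)=\xi(1)=0\}$, with the supremum norm.
We write $\Prob$ for the law on $\Omega$ of $\sigma$ times a standard Brownian
bridge, and $\E$ for the corresponding expectation. Put
\[
J(\xi)=\frac12\int_0^1\xi'^{\,2}\d\tau\quad\text{if }\xi\in H^1[0,1],
\qquad J(\xi)=+\infty\quad\text{otherwise.}
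\]

\item We use Schilder's theorem for the bridge: the sets $\{J\le a\}$ are
compact in $\Omega$, and for open $O\subset\Omega$ and closed $D\subset\Omega$,
\begin{equation}\label{eq:Schilder}
\liminf_{\sigma\to0}\sigma^2\log\Prob(O)\ge-\inf_O J,\qquad
\limsup_{\sigma\to0}\sigma^2\log\Prob(D)\le-\inf_D J.
\end{equation}
This is \citep[Theorem~5.2.3]{DZ} combined with the contraction principle
\citep[Theorem~4.2.1]{DZ} for the map $w(\tau)\mapsto w(\tau)-\tau w(1)$.
\end{enumerate}

\section{Measure construction and gauge fixing}\label{sect:measure}

\subsection{Schwarzian measure}

For $\xi\in\Omega$ let
\[
\A_\xi(t)=\frac{\int_0^te^{\xi(\tau)}\d\tau}{\int_0^1e^{\xi(\tau)}\d\tau},
\qquad
W(\xi)=2\pi^2\int_0^1\A_\xi'(\tau)^2\d\tau,
\qquad
q(\xi)=[\A_\xi]\in X .
\]
The map $(\Theta,\xi)\mapsto\phi=\Theta+\A_\xi$ is a homeomorphism from
$\T\times\Omega$ onto $\Diff$, and $W$ and $q$ are continuous. In these
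coordinates the unquotiented Schwarzian measure is
\begin{equation}\label{eq:unquotiented}
\d\MM(\phi)=\frac{1}{\sqrt{2\pi}\,\sigma}\,
e^{W(\xi)/\sigma^2}\d\Prob(\xi)\d\Theta .
\end{equation}
The Schwarzian measure $\M$ of \citep{BLW} is its quotient by $\SL$. By
definition, this is the finite Borel measure on $X$ such that
\begin{equation}\label{eq:quotient}
\int_{\Diff}F\d\MM=\int_X\d\M([\phi])\int_{\SL}F(\psi\circ\phi)\d\nu(\psi)
\end{equation}
for every continuous $F\colon\Diff\to[0,\infty)$. We use nothing else about
$\M$.

\subsection{Gauge fixing}

Let $T_j=[\frac{j-1}3,\frac j3]$ for $j=1,2,3$, and define
\[
\ell(\phi)=\max_{j}\int_{T_j}\phi'\d\tau,
\qquad
\chi(\phi)=\max\big\{\tfrac25-\ell(\phi),\,0\big\}.
\]
For $\xi\in\Omega$ we abbreviate $\ell(\xi)=\ell(\A_\xi)$ and
$\chi(\xi)=\chi(\A_\xi)$. These functions are continuous, the set
\[
G=\big\{\xi\in\Omega:\ell(\xi)\le\tfrac25\big\}
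\]
is closed, and $0\le\chi\le\mathbf 1_G$. A normalised representative has the
form $\A_\xi$ with $\ell(\xi)=\frac13$, so $q(G)=X$.

\begin{lmm}\label{lmm:gauge}
There is a constant $c\in(0,\infty)$ such that for all $\sigma>0$ and all Borel
$A\subset X$,
\begin{equation}\label{eq:gauge}
\M(A)=\frac c\sigma\,\E\big[\chi\,e^{W/\sigma^2};\,q^{-1}(A)\big].
\end{equation}
\end{lmm}

\begin{proof}
By right invariance of $\nu$, the integral
$\int\chi(\psi\circ\phi)\d\nu(\psi)$ depends only on $[\phi]$. If $\phi$ is
normalised, then $\chi(\psi\circ\phi)=\chi(\psi)$. So the integral equals
$\kappa=\int\chi(\psi)\d\nu(\psi)$ for every $\phi$. We have $\kappa>0$ because
$\chi$ is continuous and positive at the identity. We have $\kappa<\infty$
because $\chi(\psi)>0$ forces all three arcs $\psi(T_j)$ to have length at
least $\frac15$, which confines $\psi$ to a compact subset of $\SL$.

Let $f\ge0$ be bounded and continuous on $X$, and apply \eqref{eq:quotient} to
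$F(\phi)=\chi(\phi)f([\phi])$. Rotations belong to $\SL$, so $F$ does not
depend on $\Theta$, and \eqref{eq:unquotiented} gives
\[
\kappa\int_Xf\d\M=\frac1{\sqrt{2\pi}\,\sigma}\,
\E\big[\chi\,e^{W/\sigma^2}f\circ q\big].
\]
Such integrals determine a finite Borel measure on a metrisable space.
\end{proof}

\section{Action functional}\label{sect:action}

\begin{proof}[Proof of Proposition~\ref{prp:invariance}]
Put $v=\log\psi'$, so that the Schwarzian derivative of $\psi$ is
$\Schw_\psi=v''-\frac12v'^{\,2}$. The functions $e^{2\pi i\psi(\tau)}$ and
$e^{2\pi i\tau}$ have the same Schwarzian derivative, which by the chain rule
means $\Schw_\psi+2\pi^2\psi'^{\,2}=2\pi^2$.

Let $\eta=\log\phi'$ and $\tilde\eta=\log(\psi\circ\phi)'=\eta+v\circ\phi$.
Since $v\circ\phi\in C^1(\T)$, either both $\eta$ and $\tilde\eta$ lie in
$H^1(\T)$ or neither does. In the latter case both actions are infinite. In the
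former, integration by parts gives
\begin{align*}
\frac12\int_\T\big(\tilde\eta'^{\,2}-\eta'^{\,2}\big)\d\tau
&=\int_\T\Big(v'(\phi)\,\phi''+\frac12v'(\phi)^2\phi'^{\,2}\Big)\d\tau\\
&=-\int_\T\Schw_\psi(\phi)\,\phi'^{\,2}\d\tau
=2\pi^2\int_\T\big((\psi\circ\phi)'^{\,2}-\phi'^{\,2}\big)\d\tau .\qedhere
\end{align*}
\end{proof}

Since $\log\A_\xi'-\xi$ is constant, we now have
\begin{equation}\label{eq:JW}
\I(q(\xi))=J(\xi)-W(\xi)\qquad\text{for all }\xi\in\Omega .
\end{equation}

The next lemma is the heart of the proof. What matters is that the coefficient
of $J$ is less than $1$, and that $\xi$ itself may have infinite energy.

\begin{lmm}\label{lmm:coercive}
There is a constant $C>0$ such that for all $\xi\in G$ and $h\in\Omega$ with
$\|\xi-h\|_\infty\le\frac1{100}$,
\[
W(\xi)\le C+\tfrac9{10}J(h).
\]
\end{lmm}

\begin{proof}
We may assume $J(h)<\infty$. Let $\phi=\A_h$ and $u=\sqrt{\phi'}$, so that
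$u'=\frac12h'u$. By the mean value theorem, each $T_j$ contains a point $t_j$
with $\phi'(t_j)\le3$. For $t\in T_j$, the Cauchy--Schwarz inequality gives
\[
\big(u(t)-u(t_j)\big)^2=\frac14\Big(\int_{t_j}^th'u\d\tau\Big)^2
\le\frac14\,|\phi(t)-\phi(t_j)|\int_{T_j}h'^{\,2}\d\tau .
\]
The arc $\phi(T_j)$ has length at most $\ell(h)$, so
$\int_{T_j}|\phi(t)-\phi(t_j)|\,\phi'(t)\d t\le\frac12\ell(h)^2$. Therefore
\[
\sum_{j=1}^3\int_{T_j}\big(u(t)-u(t_j)\big)^2\phi'(t)\d t
\le\frac{\ell(h)^2}{4}J(h).
\]
Now $\phi'\d t$ is a probability measure, $u(t_j)\le\sqrt3$, and
$W(h)=2\pi^2\int_0^1u^2\phi'\d t$. The triangle inequality in $L^2(\phi'\d t)$
thus yields
\begin{equation}\label{eq:smooth}
\sqrt{W(h)}\le\sqrt6\,\pi+\frac{\pi\,\ell(h)}{\sqrt2}\sqrt{J(h)} .
\end{equation}

Since $\|\xi-h\|_\infty\le\frac1{100}$, the ratio $\A_\xi'/\A_h'$ lies between
$e^{-1/50}$ and $e^{1/50}$. Hence $\sqrt{W(\xi)}\le e^{1/50}\sqrt{W(h)}$ and
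$\ell(h)\le\frac25e^{1/50}$. Substituting into \eqref{eq:smooth},
\[
\sqrt{W(\xi)}\le8+\theta\sqrt{J(h)},\qquad\text{where}\quad
\theta^2=\frac{2\pi^2}{25}\,e^{2/25}<0.86 .
\]
As $\theta^2<\frac9{10}$, squaring and applying Young's inequality to the cross
term proves the lemma.
\end{proof}

\section{Exponential estimates}\label{sect:exp}

\begin{prp}\label{prp:tail}
There is a constant $C'$ such that for all $0<\sigma\le10^{-3}$ and all
integers $L\ge1$,
\[
\E\big[e^{W/\sigma^2};\,G\cap\{W\ge L\}\big]
\le2\exp\Big\{\frac{C'-L/20}{\sigma^2}\Big\}.
\]
\end{prp}

\begin{proof}
Fix an integer $k\ge1$ and put $n=10^4k$. Let $\xi_n\in\Omega$ be the piecewise
linear interpolation of $\xi$ at the points $i/n$, $0\le i\le n$. By
Lemma~\ref{lmm:coercive}, on the event $G\cap\{W\ge k\}$ we have
\[
\|\xi-\xi_n\|_\infty>\tfrac1{100}\qquad\text{or}\qquad
J(\xi_n)\ge\tfrac{10}9(k-C).
\]

On each of the $n$ subintervals, $\xi-\xi_n$ is $\sigma$ times a Brownian
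bridge of duration $1/n$. By the reflection principle, its maximum exceeds
$r>0$ with probability $e^{-2nr^2/\sigma^2}$. Hence
\[
\Prob\big(\|\xi-\xi_n\|_\infty>\tfrac1{100}\big)\le2n\,e^{-2k/\sigma^2}.
\]

The increments of $\xi$ over these subintervals are distributed as $n$
independent $N(0,\sigma^2/n)$ variables conditioned to have sum zero. So
$2J(\xi_n)/\sigma^2$ is chi-squared with $n-1$ degrees of freedom, and
$\E\exp\{\lambda J(\xi_n)/\sigma^2\}=(1-\lambda)^{-(n-1)/2}$ for $\lambda<1$.
Markov's inequality with $\lambda=\frac{99}{100}$ gives
\[
\Prob\big(J(\xi_n)\ge\tfrac{10}9(k-C)\big)
\le10^{\,n-1}\exp\Big\{\frac{11(C-k)}{10\,\sigma^2}\Big\}.
\]

For $\sigma\le10^{-3}$ we have $2n+10^{\,n-1}\le10^{\,n}\le e^{k/(20\sigma^2)}$.
Adding the two bounds, we obtain
\[
\Prob\big(G\cap\{W\ge k\}\big)
\le\exp\Big\{\frac{\frac{11}{10}C-\frac{21}{20}k}{\sigma^2}\Big\}.
\]
With $C'=1+\frac{11}{10}C$, the expectation in the statement is therefore at
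most
\[
\sum_{k\ge L}e^{(k+1)/\sigma^2}\,\Prob\big(G\cap\{W\ge k\}\big)
\le\sum_{k\ge L}\exp\Big\{\frac{C'-k/20}{\sigma^2}\Big\}.
\]
This geometric series has ratio less than $\frac12$, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thr:LDP}}\label{sect:proof}

It remains to run Varadhan's argument on the representation \eqref{eq:gauge}.
The prefactor $c/\sigma$ plays no role, as $\sigma^2\log(c/\sigma)\to0$.

\medskip

\textbf{Step 1: level sets.}
By \eqref{eq:JW} and $q(G)=X$, the set $\{\I\le a\}$ is the image under $q$ of
\[
K=\{\xi\in G:J(\xi)\le a+W(\xi)\}.
\]
The set $K$ is closed, since $G$ is closed, $J$ is lower semicontinuous and $W$
is continuous. Lemma~\ref{lmm:coercive} with $h=\xi$ gives
\begin{equation}\label{eq:coercive}
J-W\ge\tfrac1{10}J-C\qquad\text{on }G,
\end{equation}
so $K$ lies in the compact set $\{J\le10(a+C)\}$. Thus $K$ and $q(K)$ are
compact.

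\medskip

\textbf{Step 2: lower bound.}
Let $U\subset X$ be open, and let $x\in U$ have $\I(x)<\infty$. Let
$\A_{\xi_0}$ be the normalised representative of $x$, so that
$\chi(\xi_0)=\frac1{15}$. For $\delta>0$, the set
\[
O=q^{-1}(U)\cap\big\{\chi>\tfrac1{30}\big\}\cap\{W>W(\xi_0)-\delta\}
\]
is an open neighbourhood of $\xi_0$. By \eqref{eq:gauge},
\[
\M(U)\ge\frac{c}{30\,\sigma}\,e^{(W(\xi_0)-\delta)/\sigma^2}\,\Prob(O).
\]
Hence \eqref{eq:Schilder} and \eqref{eq:JW} give
\[
\liminf_{\sigma\to0}\sigma^2\log\M(U)\ge W(\xi_0)-\delta-J(\xi_0)
=-\I(x)-\delta .
\]
As $\delta$ and $x$ are arbitrary, \eqref{eq:lower} follows.

\medskip

\textbf{Step 3: upper bound.}
Let $V\subset X$ be closed and put $m=\inf_V\I$. By \eqref{eq:coercive},
$m\in[-C,\infty]$. For integers $L,N\ge1$ consider the closed sets
\[
D_i=q^{-1}(V)\cap\Big\{\frac{i-1}N\le W\le\frac iN\Big\},
\qquad i=1,\dots,LN .
\]
They cover $q^{-1}(V)\cap\{W\le L\}$. Since $\chi\le\mathbf 1_G$, formula
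\eqref{eq:gauge} gives
\[
\frac\sigma c\,\M(V)\le\sum_{i=1}^{LN}e^{i/(N\sigma^2)}\,\Prob(D_i)
+\E\big[e^{W/\sigma^2};\,G\cap\{W\ge L\}\big].
\]
On $D_i$ we have $J\ge m+(i-1)/N$, by \eqref{eq:JW}. Applying
\eqref{eq:Schilder} to each term of the finite sum and
Proposition~\ref{prp:tail} to the last term, we get
\[
\limsup_{\sigma\to0}\sigma^2\log\M(V)
\le\max\Big\{\frac1N-m,\;C'-\frac L{20}\Big\}.
\]
Letting $L,N\to\infty$ proves \eqref{eq:upper}. \qed

\end{document}
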